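# A necessary and sufficient condition for the consistency of cross-validation in high-dimensional variable selection

Claude

*Autonomous unpublished manuscript*

**Abstract.** With a fixed number of covariates, cross-validation (CV) selects the true model only if almost all observations are used for validation. We find the corresponding condition when the number of covariates $p$ diverges and the variable search is repeated in every split. In sparse Gaussian linear models, and for every greedy path algorithm, CV with $n_c$ construction and $n_v$ validation observations is model selection consistent if and only if $(n_v/n_c)\log p\to\infty$. Greedy algorithms include forward regression and best subset selection. Hence $K$-fold CV is consistent exactly when $K=o(\log p)$, and leave-one-out CV fails with probability tending to one. Consistency is also equivalent to disagreement among the splits about the first noise variable. Finally, we prove for finite tuning grids the conjecture of Meinshausen that the cross-validated relaxed Lasso is selection consistent.

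## 1. Introduction

A high-dimensional regression analysis usually has two stages. An algorithm produces a path of increasingly large models, and a rule decides where to stop. The most common rule is cross-validation (CV). A basic question is therefore which splits of the data, if any, make CV stop at the true model.

For a fixed list of linear models the answer is classical. Leave-one-out CV behaves like AIC (Stone, 1977), and no fixed splitting ratio is consistent (Zhang, 1993). Shao (1993) showed that the validation size $n_v$ and the construction size $n_c$ should satisfy $n_v/n_c\to\infty$. Negative results for the Lasso in fixed dimension were given by Leng, Lin and Wahba (2006) and Choudhury and Das (2025).

Work in high dimensions has largely kept Shao's prescription. Feng and Yu (2019) observed that different splits generate different paths, and suggested this misalignment as a cause of over-selection. They use one path for all splits, and obtain a restricted form of consistency in generalized linear models when $n_c/n\to0$. They also asked what a low *coherent rate*, their measure of agreement among the splits, implies for model selection. Wieczorek and Lei (2022) proved consistency of forward regression stopped by a sequential version of CV, again with a vanishing construction fraction. Chetverikov, Liao and Chernozhukov (2021) bounded the estimation error of the cross-validated Lasso, but did not obtain selection consistency.

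There are signs that Shao's prescription is too severe. Yang (2007) and Zhang and Yang (2015) showed that a smaller validation set suffices to compare a fixed number of procedures, when one of them converges more slowly than the parametric rate. The sufficiency half of our main theorem rests on the same comparison of a risk gap with validation noise. Yang (2007, Section 3.4) also asked whether averaging over splits can rescue an inconsistent splitting ratio, and showed that it cannot for two fixed nested models. Breiman and Spector (1992) found in simulations that five-fold CV selects subsets better than leave-one-out CV. Meinshausen (2007) conjectured that $K$-fold CV makes the relaxed Lasso selection consistent.

This paper makes three contributions.

1. For greedy paths refitted by least squares, we prove that CV is consistent **if and only if**
$$\zeta_n:=\frac{n_v}{n_c}\log p\to\infty .\tag{1.1}$$
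The condition does not depend on the number of splits. When $\zeta_n$ has a finite limit, we bound the error probability from both sides by exponentials in that limit.
2. We prove that (1.1) holds if and only if the coherent rate at the first noise variable tends to zero. For these paths, misalignment is what makes CV consistent.
3. We prove Meinshausen's conjecture for finite tuning grids.

Throughout, $L=\log p$, and $\|\cdot\|$ is the Euclidean or operator norm. We write $\langle h,h'\rangle_\Sigma=h^\top\Sigma h'$, with norm $\|h\|_\Sigma$. The $j$th column of the design is $X_j$. For a model $\alpha\subset\{1,\dots,p\}$, $X_\alpha$ is the corresponding submatrix and $P_\alpha$ is the projection onto its column space.

Section 2 describes the model and the procedure. Section 3 states the main results, Section 4 treats the relaxed Lasso, and Section 5 is a short discussion. All proofs are in the Appendix.

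## 2. Model setup and cross-validation

### 2.1. Model setup

We observe $n$ independent pairs with
$$y_i=x_i^\top\beta+\varepsilon_i,\qquad x_i\sim N(0,\Sigma),\qquad \varepsilon_i\sim N(0,\sigma^2),$$
where $\varepsilon_i$ is independent of $x_i$. The true model is $\mathcal O=\{j:\beta_j\ne0\}$, and $d=|\mathcal O|$. The parameters may vary with $n$ and are unknown to the statistician.

On a given sample, $\tilde\beta_\alpha\in\mathbb R^p$ is the least squares estimator in model $\alpha$, and $\mathrm{RSS}(\alpha)$ is its residual sum of squares. A *path algorithm* maps a sample to models $\alpha_0,\dots,\alpha_R$ with $|\alpha_r|=r$. The models need not be nested.

### 2.2. Cross-validation

Let $V_1,\dots,V_K\subset\{1,\dots,n\}$ be validation sets of size $n_v\ge1$, chosen independently of the data. Their complements, of size $n_c=n-n_v$, are the construction sets. A superscript $(k)$ refers to the $k$th construction set, and $(0)$ to the whole sample.

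**Algorithm 1.**

- **S1.** Run the path algorithm separately on each construction set.
- **S2.** Let $\tilde\beta^{(k)}_r$ be the least squares fit of $\alpha_r^{(k)}$ on the $k$th construction set, and compute
$$\mathrm{CV}(r)=\frac1K\sum_{k=1}^K\sum_{i\in V_k}\big(y_i-x_i^\top\tilde\beta_r^{(k)}\big)^2 .$$
- **S3.** Let $\hat r$ minimize $\mathrm{CV}(r)$ over $0\le r\le R$, and output $\hat\alpha=\alpha^{(0)}_{\hat r}$.

This covers hold-out, Monte Carlo, $K$-fold and leave-one-out CV. For $K$-fold CV with equal folds, $\zeta_n=(\log p)/(K-1)$.

## 3. Consistency of cross-validation

### 3.1. Key concepts

**Definition 1 (Greedy path).** A path algorithm is *greedy* if, for every $r<R$,
$$\mathrm{RSS}(\alpha_{r+1})\le\min_{j\notin\alpha_r}\mathrm{RSS}(\alpha_r\cup\{j\}).$$

Forward regression and best subset selection are greedy. So is any method that takes a forward step and then improves the fit by exchanging variables.

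**Definition 2 (Balanced splits).** The splits are *balanced* if every observation belongs to the same number of validation sets.

**Definition 3 (Coherent rate; Feng and Yu, 2019).** $\mathrm{CR}(r)=K^{-1}\#\{1\le k\le K:\alpha_r^{(k)}=\alpha_r^{(0)}\}$.

We call CV *consistent* if $\mathrm{pr}(\hat\alpha=\mathcal O)\to1$.

### 3.2. Why the logarithm appears

The following heuristic is not used in the proofs. Take $\sigma=1$. After reaching $\mathcal O$, a greedy algorithm adds the best of about $p$ noise variables. Its squared coefficient is of order $L/n_c$, as in the risk inflation calculation of Foster and George (1994). The validation error therefore rises by about $\zeta_n$, with fluctuations of order $\zeta_n^{1/2}$. This suggests that (1.1) is sufficient.

Necessity is less evident, because averaging over many splits might remove the fluctuations. The two largest noise $t$-statistics differ by about $L^{-1/2}$, while deleting $n_v$ observations moves each by about $(n_v/n)^{1/2}$. If $\zeta_n$ is bounded, then with probability bounded away from zero nearly all splits choose the same noise variable. CV then treats that variable as if it had been specified in advance, and its large $t$-statistic gets it accepted.

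### 3.3. Theory

The constants $\kappa>0$, $a\in(0,1)$ and $b>0$ below are arbitrary but fixed.

**Condition 1 (Design).** $\Sigma_{jj}=1$ for all $j$, and $\lambda_{\min}(\Sigma)\ge\kappa$.

The largest eigenvalue is unrestricted, so equicorrelated and factor designs are allowed.

**Condition 2 (Dimensions).** $p\to\infty$, $\;d<R\le p^a$, $\;R\log p=o(n_c)$, and $K\le p^b$.

Thus $p$ may be smaller than $n$ or nearly exponential in $n$. Leave-one-out CV is covered whenever $p$ is at least some positive power of $n$.

**Condition 3 (Beta-min).** $\min_{j\in\mathcal O}|\beta_j|\ge A\sigma\sqrt{(\log p)/n_c}$, where $A$ is a sufficiently large constant depending only on $\kappa,a,b$.

When $n_c\asymp n$, this is the smallest order at which any method can recover the support (Wang, Wainwright and Ramchandran, 2010).

**Condition 4 (The path visits the true model).** $\mathrm{pr}\{\alpha_d^{(k)}=\mathcal O\text{ for }k=0,\dots,K\}\to1$.

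This condition concerns the search, not the stopping rule. For best subset selection it follows from Conditions 1–3, by Lemma 1 in the Appendix.

**Theorem 1.** *Assume Conditions 1–4. For every greedy path algorithm and every choice of splits, the following are equivalent:*

1. *CV is consistent;*
2. *$(n_v/n_c)\log p\to\infty$;*
3. *$\mathrm{CR}(d+1)\to0$ in probability.*

**Theorem 2.** *In the setting of Theorem 1, suppose that $\zeta_n\to\zeta\in[0,\infty]$. There are constants $c,C>0$, depending only on $\kappa,a,b$, such that*
$$ce^{-C\zeta}\le\liminf_n\mathrm{pr}(\hat\alpha\ne\mathcal O)\le\limsup_n\mathrm{pr}(\hat\alpha\ne\mathcal O)\le Ce^{-c\zeta}.$$
*If $\zeta=0$ and the splits are balanced, then $\mathrm{pr}\{\mathrm{CV}(d+1)<\mathrm{CV}(d)\}\to1$, and hence $\mathrm{pr}(\hat\alpha=\mathcal O)\to0$.*

**Corollary 1.** *Under Conditions 1–3, best subset selection tuned by $K$-fold CV is consistent if and only if $K=o(\log p)$. If $K/\log p\to\infty$, and in particular for leave-one-out CV, it selects a wrong model with probability tending to one. The same holds for forward regression under Conditions 1–4.*

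For fixed $p$, (1.1) reads $n_v/n_c\to\infty$, which is Shao's condition. Once $p$ diverges, however slowly, any fixed number of folds is consistent. One may even have $n_c/n\to1$. The procedure needs no knowledge of $d$ or $\sigma$.

## 4. The relaxed Lasso

On a sample of size $m$, let $\alpha_\lambda$ be the support of the Lasso estimator, which minimizes $\|y-Xb\|^2/(2m)+\lambda\|b\|_1$. For $\phi\in[0,1]$, the relaxed Lasso of Meinshausen (2007) is
$$\hat\beta(\lambda,\phi)=\operatorname*{argmin}_{\operatorname{supp}(b)\subset\alpha_\lambda}\Big\{\frac{\|y-Xb\|^2}{2m}+\phi\lambda\|b\|_1\Big\}.$$
We choose $(\hat\lambda,\hat\phi)$ from a grid by $K$-fold CV with equal folds, recomputing both stages in every fold. We then refit on the whole sample.

**Condition 5.** The quantities $K\ge2$, $d\ge1$, $\beta_{\mathcal O}$, $\Sigma_{\mathcal{OO}}$ and $\sigma$ are fixed, and the following hold.

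1. For a fixed $\gamma>0$, $\max_{j\notin\mathcal O}\|\Sigma_{\mathcal{OO}}^{-1}\Sigma_{\mathcal Oj}\|_1\le1-\gamma$.
2. The grid is a deterministic set of $N\ge2$ points of $(0,\infty)\times[0,1]$, with $\log N=o(\log p)$ and $N^3\log p=o(n)$.
3. The grid contains a point $(\lambda^\circ,0)$ with $\sqrt{(\log p)/n}\ll\lambda^\circ\ll1$.

Part 1 is the uniform irrepresentable condition (compare Zhao and Yu, 2006). Part 2 allows $\log p\asymp n^\xi$ for any $\xi\in(0,1)$, together with geometric grids. Arbitrarily small values of $\lambda$ are allowed, and the model size is not capped.

**Theorem 3.** *Under Conditions 1 and 5, with probability tending to one, every minimizer $(\hat\lambda,\hat\phi)$ of the $K$-fold CV criterion satisfies $\operatorname{supp}\hat\beta(\hat\lambda,\hat\phi)=\mathcal O$.*

A grid with $\phi=0$ at every point gives the same conclusion for least squares after the Lasso.

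## 5. Discussion

For greedy paths, one number, $(n_v/n_c)\log p$, decides whether CV is consistent. Averaging over more splits does not change the answer. When selection is the goal, the results favor few folds, with the search repeated in each of them.

Several questions remain open. Our proofs use Gaussian covariates and errors, and do not cover generalized linear models. Theorems 1 and 2 concern least squares refits, so they do not describe the over-selection of shrunken fits reported by Feng and Yu (2019). Theorem 3 does not cover minimization over a continuum of tuning parameters. Finally, the constants in Theorem 2 are not sharp. They matter in practice, since ten folds and $p=10^4$ give $\zeta_n\approx1$.

## Appendix: Lemmas and proofs

We take $\sigma=1$ and condition on the splits. In A.1–A.5, the letters $c,C$ denote positive constants that depend only on $\kappa,a,b$, and not on $A$. All statements are for large $n$.

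We use standard tail bounds for chi-squared variables, Gaussian singular values and Lipschitz functions of Gaussian vectors (Vershynin, 2018). We also need the following fact. Let $Z$ be Gaussian of dimension at least $p/2$, with any mean and with covariance at least $(\kappa/2)I$. Then, for a small enough $c$,
$$\mathrm{pr}(\|Z\|_\infty\le c\sqrt L)\le\mathrm{pr}\{|N(0,\kappa/2)|\le c\sqrt L\}^{p/2}\le\exp\{-p^{(1+a)/2}/2\}.\tag{A.1}$$
To see this, write $Z$ as a $N(0,\kappa I/2)$ vector plus an independent vector, and condition on the latter.

### A.1. Properties of one sample

Consider a sample of size $m\in\{n_c,n\}$. Put $e=\tilde\beta_{\mathcal O}-\beta$. For a model $\alpha$, put
$$\delta_\alpha=\tilde\beta_\alpha-\tilde\beta_{\mathcal O},\qquad l=|\mathcal O\setminus\alpha|,\qquad f=|\alpha\setminus\mathcal O|.$$

**Lemma 1.** *Under Conditions 1–3, with probability at least $1-p^{-b-1}$, we have $\|e\|_\Sigma\le1$ and the following.*

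*(i) If $|\alpha|\le R$ and $\mathrm{RSS}(\alpha)\le\mathrm{RSS}(\mathcal O)$, then $l\le f/4$ and $\|\delta_\alpha\|_\Sigma^2\le CfL/m$.*

*(ii) If a greedy path has $\alpha_d=\mathcal O$, then for all $r\ne d$,*
$$\|\delta_{\alpha_r}\|_\Sigma^2\ge c|r-d|L/m,\qquad|\langle\delta_{\alpha_r},e\rangle_\Sigma|\le\|\delta_{\alpha_r}\|_\Sigma^2/4 .$$

*Proof.* We first list events that hold simultaneously for all $|\alpha|\le R$ with the stated probability.

Let $\hat\Sigma=X^\top X/m$ and $\eta=C\sqrt{RL/m}=o(1)$. A union bound over supports gives
$$|h^\top(\hat\Sigma-\Sigma)h'|\le\eta\|h\|_\Sigma\|h'\|_\Sigma\quad\text{whenever }|\operatorname{supp}h\cup\operatorname{supp}h'|\le2R.\tag{A.2}$$
Given $X$, Gaussian tail bounds give $\|e\|_\infty\le C\sqrt{L/m}$, $\|P_{\mathcal O}\varepsilon\|^2\le CRL$ and hence $\|e\|_\Sigma\le1$. There are at most $p^f$ sets $\alpha\cup\mathcal O$ for a given $f$, and at most $p^l$ sets $\alpha\cap\mathcal O$ for a given $l$. Therefore
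$$\|(P_{\alpha\cup\mathcal O}-P_{\mathcal O})\varepsilon\|^2\le CfL,\qquad\|(P_{\mathcal O}-P_{\alpha\cap\mathcal O})\varepsilon\|^2\le ClL.\tag{A.3}$$

The vector $X\delta_\alpha$ is a difference of two residual vectors, both orthogonal to $X_{\alpha\cap\mathcal O}$. So $\delta_\alpha$ lies in the space
$$\{h:\operatorname{supp}h\subset\alpha\cup\mathcal O,\ X_{\alpha\cap\mathcal O}^\top Xh=0\},$$
which has dimension $l+f$ and depends only on $X$. Given $X$, the map $h\mapsto h^\top(\hat\Sigma-\Sigma)e$ is a centered Gaussian linear form on this space. By (A.2), its variance is at most $2\eta^2\|h\|_\Sigma^2/m$. A chi-squared bound and a union over the at most $p^{l+f}$ models give
$$|\delta_\alpha^\top(\hat\Sigma-\Sigma)e|\le C\eta\|\delta_\alpha\|_\Sigma\sqrt{(l+f)L/m}.\tag{A.4}$$

Let $z_\alpha=y-P_\alpha y$. Then $\|z_\alpha\|^2\ge\|\varepsilon\|^2-\|P_{\alpha\cup\mathcal O}\varepsilon\|^2\ge m/2$. Given $X_{\alpha\cup\mathcal O}$ and $\varepsilon$, the vector $(X_j^\top z_\alpha/\|z_\alpha\|)_{j\notin\alpha\cup\mathcal O}$ is Gaussian with covariance at least $\kappa I$. Apply (A.1) and a union bound over the at most $\exp(2p^aL)$ models. Since $\|X_j\|^2\le2m$, we obtain
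$$\mathrm{RSS}(\alpha)-\min_j\mathrm{RSS}(\alpha\cup\{j\})\ge\max_j\frac{(X_j^\top z_\alpha)^2}{\|X_j\|^2}\ge cL.\tag{A.5}$$

The rest of the proof is deterministic. For $j\in\mathcal O\setminus\alpha$, the $j$th coordinate of $\delta_\alpha$ is $-(\beta_j+e_j)$. So, for large $A$,
$$\|\delta_\alpha\|_\Sigma^2\ge\kappa A^2lL/(4m).\tag{A.6}$$
Since $P_{\alpha\cup\mathcal O}z_{\mathcal O}=(P_{\alpha\cup\mathcal O}-P_{\mathcal O})\varepsilon$, (A.3) gives
$$\mathrm{RSS}(\mathcal O)-\mathrm{RSS}(\alpha)=2\langle z_{\mathcal O},X\delta_\alpha\rangle-\|X\delta_\alpha\|^2\le C\sqrt{fL}\,\|X\delta_\alpha\|-\|X\delta_\alpha\|^2.\tag{A.7}$$
If the left side is nonnegative, then $\|\delta_\alpha\|_\Sigma^2\le CfL/m$ by (A.2). Comparison with (A.6) gives $l\le f/4$ for large $A$. This proves (i).

For (ii), let $\alpha=\alpha_r$. If $r>d$, then (A.5) and Definition 1 show that the left side of (A.7) is at least $c(r-d)L$. By (i), $f=l+r-d\le4(r-d)/3$. Hence (A.7) and (A.2) give
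$$\|\delta_\alpha\|_\Sigma^2\ge c(l+f)L/m.\tag{A.8}$$
If $r<d$, then $l>f$, and (A.8) follows from (A.6). Since $l+f\ge|r-d|$, this proves the first claim.

Finally, $\langle X\delta_\alpha,Xe\rangle=\langle X\delta_\alpha,(P_{\mathcal O}-P_{\alpha\cap\mathcal O})\varepsilon\rangle$. By (A.3), (A.4), (A.6) and (A.8),
$$|\langle\delta_\alpha,e\rangle_\Sigma|\le C\|\delta_\alpha\|_\Sigma\big(\sqrt l+\eta\sqrt{l+f}\big)\sqrt{L/m}\le C(A^{-1}+\eta)\|\delta_\alpha\|_\Sigma^2 .$$
For large $A$, this is at most $\|\delta_\alpha\|^2_\Sigma/4$. ∎

Part (i) has two consequences.

- The best subset of size $d$ has $l=f$, so it equals $\mathcal O$. This verifies Condition 4 for best subset selection.
- A greedy path with $\alpha_d=\mathcal O$ has $f=l+1$ at location $d+1$, so $l=0$ there. Thus $\alpha_{d+1}$ is the forward step from $\mathcal O$.

Let $G_k$ be the event that sample $k$ satisfies the conclusions of Lemma 1 and has $\alpha_d^{(k)}=\mathcal O$. By Conditions 2 and 4, $\mathrm{pr}(\bigcap_{k=0}^KG_k)\to1$. On this intersection, $\hat\alpha=\mathcal O$ if and only if $\hat r=d$.

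Let $D_k(r)$ be the validation sum of squares of split $k$ at location $r$, minus that at location $d$. A bar denotes an average over $k=1,\dots,K$. Thus $\bar D(r)=\mathrm{CV}(r)-\mathrm{CV}(d)$.

### A.2. The upper bound in Theorem 2

Fix $k$ and $r\ne d$. Condition on a construction sample in $G_k$, and write $\delta=\delta_{\alpha_r}$. Then $D_k(r)$ is a sum of $n_v$ independent copies of $U^2-2U\xi$, where $U=x^\top\delta$ and $\xi=\varepsilon-x^\top e$.

By Lemma 1, $\xi=\theta U+\xi'$, where $|\theta|\le1/4$ and $\xi'$ is centered Gaussian, independent of $U$, with variance at most 2. Therefore
$$E\exp\{-(U^2-2U\xi)/16\}\le E\exp(-U^2/32+U^2/64)=(1+\|\delta\|_\Sigma^2/32)^{-1/2}.$$
Lemma 1(ii) and $RL=o(n_c)$ now give $E[1_{G_k}e^{-D_k(r)/16}]\le e^{-c\zeta_n|r-d|}$. By Jensen's inequality,
$$\mathrm{pr}\Big\{\bar D(r)\le0,\ \bigcap_kG_k\Big\}\le\frac1K\sum_kE\big[1_{G_k}e^{-D_k(r)/16}\big]\le e^{-c\zeta_n|r-d|}.$$
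Summing over $r\ne d$ gives $\mathrm{pr}(\hat\alpha\ne\mathcal O)\le3e^{-c\zeta_n}+o(1)$. ∎

The same representation, with Lemma 1(i), gives
$$E[1_{G_k}D_k(d+1)^2]\le C(\zeta_n+\zeta_n^2).\tag{A.9}$$

### A.3. The largest noise statistic is isolated

The next lemma is related to anti-concentration inequalities for Gaussian maxima (Chernozhukov, Chetverikov and Kato, 2015). We give a direct proof by shifting one coordinate.

Let $Y\sim N(0,\Psi)$ have dimension between $p/2$ and $p$, with $\Psi_{jj}\le2$ and $\Psi\succeq(\kappa/2)I$. Put $J=\operatorname{argmax}_j|Y_j|$ and $g_j=\sqrt L\,(|Y_J|-|Y_j|)$. Define
$$I(x,M)=\Big\{c_1\sqrt L\le|Y_J|\le4\sqrt L,\quad\min_{j\ne J}g_j\ge x,\quad\sum_{j\ne J}e^{-C_1g_j}\le M\Big\}.$$

**Lemma 2.** *There are $c_1,C_1>0$ such that, for each fixed $x>0$ and uniformly in $\Psi$ as $p\to\infty$,*
$$\mathrm{pr}\{I(x,5)\}\ge\tfrac12e^{-C_1x},\qquad\mathrm{pr}\{I(x,1/x)\}\ge2-e^{C_1x}-2x-o(1).$$

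*Proof.* Let
$$T=\{c_1\sqrt L\le\|Y\|_\infty\le3\sqrt L,\ \|\Psi^{-1}Y\|_\infty\le C\sqrt L\}.$$
By (A.1) and a union bound, $\mathrm{pr}(T)\to1$.

Let $S_{j,x}$ be the map that moves $Y_j$ away from zero by $x/\sqrt L$ and leaves the other coordinates unchanged. It is injective and preserves Lebesgue measure. On $T$, and for $x\le L$, it multiplies the density of $Y$ by at least
$$\exp\{-Cx-x^2/(\kappa L)\}\ge e^{-C_1x/2},$$
where we take $C_1\ge2$ large enough.

The map $S_{j,x}$ sends $\{g_j<x\}$ into $\{J=j\}$. Hence $\mathrm{pr}(T,\,g_j<x)\le e^{C_1x/2}\mathrm{pr}(J=j)$. Summing over $j$,
$$E\big[1_T\,\#\{j:g_j<x\}\big]\le e^{C_1x/2}.$$
This also holds for $x>L$, because the count is at most $p$. Integrating against $C_1e^{-C_1x}\,dx$ gives $E[1_T\sum_je^{-C_1g_j}]\le2$. Since $J$ itself is always counted, we also have
$$\mathrm{pr}\Big(T,\ \min_{j\ne J}g_j<x\Big)\le e^{C_1x/2}-\mathrm{pr}(T).$$
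The second claim follows from these two bounds and Markov's inequality.

For the first claim, the event $T\cap\{\sum_{j\ne J}e^{-C_1g_j}\le5\}$ has probability at least $1/2$. The map $Y\mapsto S_{J(Y),x}Y$ preserves $J$, so it is also injective and measure preserving. It sends this event into $I(x,5)$, and the density bound finishes the proof. ∎

### A.4. The remaining assertions of Theorem 2

**Step 1: geometry of the splits.** On the whole sample, let $Q=I-P_{\mathcal O}$. Let $\mathcal H$ be its range, and $\nu=n-d$ its dimension.

For $j\notin\mathcal O$, write $X_j=X_{\mathcal O}\Sigma_{\mathcal{OO}}^{-1}\Sigma_{\mathcal Oj}+W_j$. The matrix $W$ is independent of $(X_{\mathcal O},\varepsilon)$. Its rows are independent $N(0,\Omega)$, with $\Omega\succeq\kappa I$ and $\Omega_{jj}\le1$. Put
$$u=Q\varepsilon/\|Q\varepsilon\|,\qquad w_j=QW_j/\|QW_j\|,\qquad\rho_j=\langle w_j,u\rangle .$$
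The forward step from $\mathcal O$ on the whole sample adds $J=\operatorname{argmax}_j|\rho_j|$.

Let $Q_k$ be the projection onto $\{z\in\mathcal H:z_{V_k}=0\}$. Then $\Pi_k=Q-Q_k$ is a projection of rank $n_v$. On construction set $k$, the forward step adds $j_k=\operatorname{argmax}_j|\rho_{jk}|$, where
$$\rho_{jk}=\frac{\rho_j-\langle w_j,\Pi_ku\rangle}{(1-\|\Pi_kw_j\|^2)^{1/2}(1-\|\Pi_ku\|^2)^{1/2}} .$$

Let $\mathcal G$ be generated by $X_{\mathcal O}$ and all inner products among $Q\varepsilon$ and the $QW_j$. Given $\mathcal G$, the joint law of these vectors is invariant under orthogonal transformations of $\mathcal H$.

For $z$ uniform on the unit sphere of $\mathcal H$, $\|\Pi_kz\|^2$ has a beta distribution. Write it as a ratio of chi-squared variables, and apply Bernstein's inequality and polarization. For $z,z'\in\{u\}\cup\{w_j\}_j$ and $t>0$, this gives
$$\mathrm{pr}\Big\{\big|\langle z,\Pi_kz'\rangle-\tfrac{n_v}{\nu}\langle z,z'\rangle\big|>t\ \Big|\ \mathcal G\Big\}\le C\exp\{-c\min(t^2n^2/n_v,\ tn)\}.\tag{A.10}$$

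For the rest of A.4, assume $\zeta<\infty$, so that $n_v/n\to0$. If the three deviations entering $\rho_{jk}$ are at most $t\le1/10$, then $|\rho_{jk}-\rho_j|\le5t$. Hence the bound (A.10), with other constants, also holds for $|\rho_{jk}-\rho_j|$.

Next, regress $z\in\mathbb R^n$ on $X_{\mathcal O}$ using construction set $k$. The construction residuals, padded with zeros, form $Q_kz$. Denote the validation residuals by $A_kz$. Put $H_k=X_v(X_c^\top X_c)^{-1}X_v^\top$, where $X_v$ and $X_c$ are the validation and construction rows of $X_{\mathcal O}$. Direct calculation gives
$$A_kX_{\mathcal O}=0,\qquad A_kA_k^\top=I+H_k,\qquad A_kz=(I+H_k)z_{V_k}\quad(z\in\mathcal H).$$

The number $1+\|H_k\|$ is the largest eigenvalue of $(X_c^\top X_c)^{-1}X_{\mathcal O}^\top X_{\mathcal O}$. So (A.2) gives $\max_k\|H_k\|\le1$ with probability tending to one. In that case, $N_k=A_k^\top A_k$ is an operator on $\mathcal H$ of rank $n_v$ that satisfies
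$$\operatorname{tr}N_k\ge n_v,\qquad\|N_k\|\le2,\qquad\langle z,N_kz\rangle\le4\|z_{V_k}\|^2.\tag{A.11}$$

**Step 2: nearly all splits choose $J$.** Put
$$Y_j=\frac{\sqrt n\,\rho_j}{\sqrt{1-\rho_j^2}}=\frac{\sqrt n\,\langle W_j,u\rangle}{\|QW_j-\langle W_j,u\rangle u\|}.$$
Given $(X_{\mathcal O},\varepsilon)$, the vector $(\langle W_j,u\rangle)_j$ is $N(0,\Omega)$ and is independent of the denominators. With probability tending to one, every squared denominator lies between $n\Omega_{jj}/2$ and $2n\Omega_{jj}$. Conditionally on such denominators, Lemma 2 applies to $Y$.

Let $I\in\mathcal G$ be the intersection of $I(x,M)$ with the events $\max_k\|H_k\|\le1$ and $n/2\le\|Q\varepsilon\|^2\le2n$. We use two choices.

- **(a)** $M=5$ and $x=C_2(1+\zeta)$, with $C_2$ a large constant.
- **(b)** If $\zeta=0$: $x$ small and fixed, and $M=1/x$.

In both cases $\mathrm{pr}(I)\ge e^{-C_1x}/3$. In case (b), $\mathrm{pr}(I)\ge1-Cx-o(1)$.

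On $I$ we have $\rho:=|\rho_J|\asymp\sqrt{L/n}$ and $|\rho_J|-|\rho_j|\ge g_j/(2\sqrt{nL})$. If $j_k=j\ne J$, then $|\rho_{jk}-\rho_j|$ or $|\rho_{Jk}-\rho_J|$ is at least half of this gap. Hence, on $I$,
$$\mathrm{pr}(j_k\ne J\mid\mathcal G)\le C\sum_{j\ne J}e^{-\mu g_j},\qquad\mu=c\min\big(x/\zeta_n,\ \sqrt{n/L}\big).$$
In both cases $\mu\ge4C_1$. Also $\mu\ge c/\sqrt{\zeta_n}$, because $x\ge\sqrt{\zeta_n}$ and $n/L\ge1/\zeta_n$. The sum is at most $Me^{-(\mu-C_1)x}$. Therefore
$$\mathrm{pr}(j_k\ne J\mid\mathcal G)\le\pi_n:=CMe^{-C_1x}e^{-cx/\sqrt{\zeta_n}}\quad\text{on }I.\tag{A.12}$$

**Step 3: CV accepts the model $\mathcal O\cup\{J\}$.** Let $D_k^*$ be the validation sum of squares of $\mathcal O\cup\{J\}$ minus that of $\mathcal O$, both fitted on construction set $k$.

Put $w=\operatorname{sign}(\rho_J)w_J$, and write $u=\rho w+\omega v$, where $\omega=\sqrt{1-\rho^2}$ and $v\perp w$ is a unit vector. Given $\mathcal G$, $(w,v)$ is a uniformly random orthonormal pair in $\mathcal H$. Define
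$$B_k=\langle w,N_kw\rangle,\qquad B_k'=\langle w,N_kv\rangle,\qquad\vartheta_k=\omega\langle w,\Pi_kv\rangle/\|Q_kw\|^2 .$$

The regression coefficient of $Q_ku$ on $Q_kw$ is $\rho-\vartheta_k$. So the validation residuals of the larger model are $\|Q\varepsilon\|A_k\{u-(\rho-\vartheta_k)w\}$. Expanding the squared norm gives the exact identity
$$D_k^*/\|Q\varepsilon\|^2=-\rho^2B_k-2\rho\omega B_k'+\big(\vartheta_k^2B_k+2\omega\vartheta_kB_k'\big).\tag{A.13}$$

We work conditionally on $\mathcal G$, on the event $I$. By (A.11) and the moments of the uniform distribution on the sphere, the $L^4$ norm of $B_k$ is $O(n_v/n)$. The $L^4$ norms of $B_k'$ and $\vartheta_k$ are $O(\sqrt{n_v}/n)$. For $\vartheta_k$ we also use that the beta variable $\|Q_kw\|^2$ has bounded negative moments of each fixed order.

The bracket in (A.13) thus has $L^2$ norm $O(n_v/n^2)$. After multiplication by $\|Q\varepsilon\|^2$, this is $O(\zeta_n/L)$. It follows that
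$$E(D_k^{*2}\mid\mathcal G)\le C(\zeta_n+\zeta_n^2),\qquad\bar D^*=-\|Q\varepsilon\|^2(\rho^2\bar B+2\rho\omega\bar B')+o_p(\zeta_n).\tag{A.14}$$

The variable $\bar B=\langle w,\bar Nw\rangle$ has mean at least $n_v/\nu$. Its second moment is at most three times its squared mean. By the Paley–Zygmund inequality, $\bar B\ge n_v/(2n)$ with probability at least $1/12$. Given $w$, the variable $\bar B'$ is symmetric about zero. Hence, for some constant $c_2>0$,
$$\mathrm{pr}(\bar D^*\le-c_2\zeta_n\mid I)\ge1/24-o(1).\tag{A.15}$$

If the splits are balanced, (A.11) gives $\|\bar N\|\le4n_v/n$. Then $\bar B$ and $\bar B'$ have conditional variances $O(n_v^2/n^3)$. Since $\rho\sqrt n\to\infty$, the probability in (A.15) then tends to one.

**Step 4: the other splits are negligible.** On $G_k\cap\{j_k=J\}$ we have $D_k(d+1)=D_k^*$. So, on $\bigcap_kG_k$, we have $\bar D(d+1)\le\bar D^*+\Delta$, where
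$$\Delta=\frac1K\sum_k\big(1_{G_k}|D_k(d+1)|+|D_k^*|\big)1\{j_k\ne J\}.$$
By the Cauchy–Schwarz inequality, (A.9), (A.12) and (A.14),
$$E(\Delta\mid I)\le C\sqrt{\zeta_n+\zeta_n^2}\,\sqrt{\pi_n/\mathrm{pr}(I)}\le C\sqrt{M(\zeta_n+\zeta_n^2)}\;e^{-cx/\sqrt{\zeta_n}} .$$

In case (a), the inequality $e^{-t}\le1/t$ bounds this by $C\zeta_n/C_2$. Choose $C_2$ so large that $\mathrm{pr}(\Delta\ge c_2\zeta_n\mid I)\le1/48$. With (A.15), we get
$$\liminf_n\mathrm{pr}\{\mathrm{CV}(d+1)<\mathrm{CV}(d)\}\ge e^{-C_1C_2(1+\zeta)}/144 .$$
This is the lower bound in Theorem 2.

In case (b), $E(\Delta\mid I)=o(\zeta_n)$. For balanced splits, it follows that $\mathrm{pr}\{\mathrm{CV}(d+1)<\mathrm{CV}(d)\}\ge1-Cx-o(1)$. Letting $x\downarrow0$ completes the proof. ∎

### A.5. Proof of Theorem 1 and Corollary 1

By passing to subsequences, we may assume that $\zeta_n\to\zeta\in[0,\infty]$. Theorem 2 shows that statements 1 and 2 are equivalent. On $\bigcap_kG_k$, $\mathrm{CR}(d+1)$ is the fraction of splits with $j_k=J$.

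If $\zeta<\infty$, use choice (a) in A.4, with $C_2$ so large that $\pi_n\le1/4$. Then $\mathrm{pr}\{\mathrm{CR}(d+1)\ge1/2\}\ge\mathrm{pr}(I)/2-o(1)$. So statement 3 fails.

Now let $\zeta=\infty$. Since $L\to\infty$, we also have $n_vL/n\to\infty$. Fix $k$, and put $T_j=\langle W_j,\Pi_k\varepsilon\rangle/\Omega_{jj}^{1/2}$. The index $j_k$ is a function of $X_{\mathcal O}$, $Q_kW$ and $Q_k\varepsilon$. Given $X_{\mathcal O}$, these are independent of $(\Pi_kW,\Pi_k\varepsilon)$. Hence $ET_{j_k}^2=n_v$.

On the other hand, $|\rho_J|\ge c\sqrt{L/n}$ with probability tending to one, by (A.1). Then (A.10), which holds for every $n_v$, gives
$$|T_J|\ge\tfrac n2|\langle w_J,\Pi_ku\rangle|\ge\sqrt{n_v}\,\big\{c\sqrt{n_vL/n}-O_p(1)\big\}.$$
So $|T_J|/\sqrt{n_v}\to\infty$ in probability, and therefore $\mathrm{pr}(j_k=J)\to0$. This probability is the same for all $k$, which proves statement 3.

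Corollary 1 follows because $K$-fold splits are balanced, and because best subset selection satisfies Condition 4. ∎

### A.6. Proof of Theorem 3

Constants may now depend on the fixed quantities in Condition 5. Put $\ell=\log N$ and $s=\operatorname{sign}(\beta_{\mathcal O})$.

We use two published facts about the Lasso estimator $\hat b$.

- With a continuously distributed design, $\hat b$ is almost surely unique and its active columns are linearly independent (Tibshirani, 2013).
- With standard Gaussian errors, $E(|\alpha_\lambda|\mid X)=E(\langle\varepsilon,X\hat b\rangle\mid X)$ for such a design (Tibshirani and Taylor, 2012).

For each of the $K+1$ samples, of size $m\asymp n$, put $Q=I-P_{\mathcal O}$ and $\hat a_j=(X_{\mathcal O}^\top X_{\mathcal O})^{-1}X_{\mathcal O}^\top X_j$. Uniformly in $j\notin\mathcal O$, $\hat a_j=\Sigma_{\mathcal{OO}}^{-1}\Sigma_{\mathcal Oj}+O_p(\sqrt{L/n})$. By union bounds and (A.1), with probability tending to one,
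$$\max_{j\notin\mathcal O}\|\hat a_j\|_1\le1-\frac\gamma2,\qquad\max_j\|X_j\|^2\le2m,\qquad\max_{j\notin\mathcal O}|X_j^\top Q\varepsilon|\asymp\sqrt{mL},\tag{A.16}$$
and
$$\|Xh\|^2\le C(m+\|h\|_0L)\|h\|_\Sigma^2\quad\text{for all }h.\tag{A.17}$$

**Step 1: a good grid point.** We use the primal–dual argument of Wainwright (2009). Consider the *restricted Lasso*, which uses only the columns in $\mathcal O$, and let $g$ be its subgradient. It equals the Lasso if and only if
$$|X_j^\top Q\varepsilon+m\lambda\,\hat a_j^\top g|\le m\lambda\quad\text{for all }j\notin\mathcal O.\tag{A.18}$$
By (A.16), this holds whenever $\lambda\ge C\sqrt{L/n}$. So, with probability tending to one, every fold fit at $(\lambda^\circ,0)$ is the least squares fit on $\mathcal O$. The total validation error there exceeds the total sum of squared errors $\sum_i\varepsilon_i^2$ by $O_p(1)$.

**Step 2: the selected fold fits are accurate.** Let $h$ be the estimation error of a fold fit at a grid point, and let $X_V$ and $\varepsilon_V$ be its validation data. The variable $Z=\langle\varepsilon_V,X_Vh\rangle/\|X_Vh\|$ is standard normal. Uniformly over the grid,
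$$\|\varepsilon_V-X_Vh\|^2-\|\varepsilon_V\|^2\ge\|X_Vh\|^2/2-2Z^2\ge cn\|h\|_\Sigma^2-O_p(\ell).$$
Comparison with Step 1 shows that $n\|h\|_\Sigma^2=O_p(\ell)$ in every fold, at every CV minimizer. In particular, with probability tending to one, these fits have signs $s$ on $\mathcal O$.

**Step 3: no fold selects a noise variable.** Fix a fold, and let $X$ and $\varepsilon$ denote its construction data. Write $\lambda=\hat\lambda$, $\mu=\hat\phi\hat\lambda$ and $\alpha_\lambda=\mathcal O\cup F$, with $F\cap\mathcal O=\emptyset$. Let $h$ and $h'$ be the errors of the relaxed Lasso and of the Lasso. Both are supported on $\alpha_\lambda$. The optimality conditions are
$$X^\top(\varepsilon-Xh')=m\lambda g',\qquad X_{\alpha_\lambda}^\top(\varepsilon-Xh)=m\mu g,$$
where $g'$ and $g$ are subgradients and $g_{\mathcal O}=s$. The coordinates in $\mathcal O$ give
$$\sqrt m\,\mu\le C\|Xh\|+O_p(1).\tag{A.19}$$

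Suppose that $F\ne\emptyset$. Projecting out $X_{\mathcal O}$ gives
$$X_j^\top Q(\varepsilon-Xh')=m\lambda(g_j'-\hat a_j^\top g_{\mathcal O}')\qquad(j\notin\mathcal O).\tag{A.20}$$
Multiply by $h_j'$ and sum over $j\in F$. This yields
$$\sum_{j\in F}h_j'X_j^\top Q\varepsilon-\|QXh'\|^2\ge m\lambda\gamma\|h_F'\|_1/2 .$$
So some $j\in F$ has $|X_j^\top Q\varepsilon|\ge m\lambda\gamma/2$. For this $j$, the analogue of (A.20) for $h$ gives $|X_j^\top Q\varepsilon|\le2m\mu+\sqrt{2m}\,\|Xh\|$. With (A.19), we obtain
$$\sqrt m\,\lambda\le C\|Xh\|+O_p(1).\tag{A.21}$$

Next put $t=\|h_F'\|_1+s^\top h_{\mathcal O}'$. Monotonicity of subgradients gives $\langle g',h'\rangle\ge t$, and clearly $\langle g,h'\rangle\le t$. Moreover,
$$h_{\mathcal O}'=(X_{\mathcal O}^\top X_{\mathcal O})^{-1}X_{\mathcal O}^\top Xh'-\sum_{j\in F}\hat a_jh_j',$$
so $t\ge-C\|Xh'\|/\sqrt m$. Subtracting the two optimality conditions gives
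$$\langle Xh',X(h-h')\rangle\ge m(\lambda-\mu)t\ge-C\sqrt m\,\lambda\|Xh'\| .$$
With (A.21), this shows that $\|Xh'\|\le C\|Xh\|+O_p(1)$. Now (A.16), (A.20) and (A.21) imply
$$\sqrt L\le C\|Xh\|+O_p(1).\tag{A.22}$$

We show that (A.22) is impossible. By Step 2 and (A.17),
$$\|Xh\|^2=O_p(\ell)\,(1+|\alpha_\lambda|L/n).\tag{A.23}$$
Since $|\alpha_\lambda|\le n$, both $\|Xh\|$ and $\|Xh'\|$ are $O_p(\sqrt{\ell L})$.

To improve the bound on $|\alpha_\lambda|$, we use degrees of freedom, following an idea of Chetverikov, Liao and Chernozhukov (2021). For a fixed grid value $\lambda$, let $\tau_\lambda=E(\|Xh'\|\mid X)$. The Lasso fit is a 1-Lipschitz function of $\varepsilon$. Hence
$$E(|\alpha_\lambda|\mid X)\le\sqrt m\,(\tau_\lambda+1),$$
and $\tau_\lambda\le\|Xh'\|+O_p(\sqrt\ell)$ uniformly over the grid. Markov's inequality and a union bound give $|\alpha_{\hat\lambda}|=O_p(N\sqrt{n\ell L})$. Substituting in (A.23),
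$$\|Xh\|^2/L=O_p\big(\ell/L+N\ell^{3/2}\sqrt{L/n}\big)=o_p(1).$$
This contradicts (A.22). Therefore, with probability tending to one, $\alpha_{\hat\lambda}=\mathcal O$ in every fold. By (A.19) and (A.23), we also have $\hat\phi\hat\lambda=o_p(1)$.

**Step 4: transfer to the whole sample.** For sample $k\in\{0,\dots,K\}$ and a sign vector $g$, put
$$b_k(\lambda,g)=\beta_{\mathcal O}+\hat\Sigma_k^{-1}(X_{\mathcal O}^\top\varepsilon/m-\lambda g),\qquad\hat\Sigma_k=X_{\mathcal O}^\top X_{\mathcal O}/m .$$
This is the restricted Lasso whenever its signs are $g$. Choose a constant $c_0>0$ so small that, with probability tending to one, $b_k(\lambda,s)$ has signs $s$ for all $k$ and all $\lambda\le c_0$.

*Case $\hat\lambda\le c_0$.* By (A.18), for $\lambda\le c_0$, sample $k$ has $\alpha_\lambda=\mathcal O$ if and only if
$$\lambda\ge\lambda_k:=\max_{j\notin\mathcal O,\ \pm}\frac{\pm X_j^\top Q\varepsilon}{m(1\mp\hat a_j^\top s)} .$$
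The vector $(X_j^\top Q\varepsilon/\|Q\varepsilon\|)_{j\notin\mathcal O}$ has the same law $N(0,\Omega)$ in every sample. Replacing $\hat a_j$ by its population value changes $\lambda_k$ by a factor $1+o_p(1)$. Gaussian concentration and (A.1) then give $\lambda_k=\{1+o_p(1)\}\psi_n/\sqrt m$, with a deterministic $\psi_n\asymp\sqrt L$ common to all samples.

Thus $\lambda_1/\lambda_0\to\sqrt{K/(K-1)}>1$ in probability. Since $\hat\lambda\ge\lambda_1$ by Step 3, the whole sample selects $\mathcal O$.

*Case $\hat\lambda>c_0$.* By Step 1, the whole-sample Lasso equals the restricted Lasso. Also $\hat\lambda\le C$, since otherwise the folds would select no variable.

On $[c_0,C]$, the restricted solutions and their subgradients converge uniformly to their population versions. So at $\hat\lambda$ all folds have the same sign vector $g$. Because the folds are equal in size, $\sum_{k=1}^K\hat\Sigma_k(b_k-b_0)=0$. Hence, uniformly in $\lambda\le C$ and $g$,
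$$\frac1K\sum_{k=1}^Kb_k-b_0=-\hat\Sigma_0^{-1}\frac1K\sum_{k=1}^K(\hat\Sigma_k-\hat\Sigma_0)(b_k-b_0)=O_p(1/n).$$

Suppose some coordinate of $b_0(\hat\lambda,g)$ does not have the sign prescribed by $g$. Since all folds do have that sign, the same coordinate of $b_1(\hat\lambda,g)$ must be $O_p(1/n)$. For fixed $(\lambda,g)$ and given the design, this coordinate is Gaussian with standard deviation of order $n^{-1/2}$. A union bound over the grid, the coordinates and the sign vectors shows that this event has probability tending to zero, because $N/\sqrt n\to0$. So the whole sample again selects $\mathcal O$.

In both cases, $\hat\beta(\hat\lambda,\hat\phi)$ is the restricted Lasso with penalty $\hat\phi\hat\lambda=o_p(1)$. It converges to $\beta$ in probability, so its support is $\mathcal O$ with probability tending to one. ∎
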